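\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dp}{D^{\mathrm{perf}}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bR}{\mathbf R}
\newcommand{\ot}{\otimes_A}
\newcommand{\ri}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Noncommutative localisation by fractions]{Noncommutative localisation in algebraic $K$--theory: a proof by fractions}
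\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\to B$ be the Cohn localisation of a ring at a set $\sigma$ of maps between finitely generated projective modules. Neeman and Ranicki proved that $\Dp(A)/\langle\sigma\rangle\to\Dp(B)$ is an equivalence up to direct summands exactly when $\Tor^A_n(B,B)=0$ for all $n>0$, and deduced a localisation sequence in $K$--theory. We give an elementary proof. It uses Verdier's calculus of fractions, one free resolution of $B$, and a finite induction which deforms a chain map to zero one degree at a time. Unbounded derived categories, Bousfield localisation and the Thomason--Neeman localisation theorem are not needed.
\end{abstract}

\maketitle

\section*{Introduction}

A localisation theorem in $K$--theory describes the homotopy fibre of the map $K(A)\to K(B)$, where $B$ is obtained from $A$ by inverting something. The theorems of Quillen~\cite{Quillen} and of Thomason and Trobaugh~\cite{TT} are the models. In surgery theory one has to invert matrices over a noncommutative ring, with no Ore condition available; see Vogel~\cite{Vogel}. The localisation theorem in this generality is due to Neeman and Ranicki~\cite{NR}, and the purpose of this article is to prove it simply.

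We begin with the statement. Fix an associative unital ring $A$, and a set $\sigma$ of maps between finitely generated projective left $A$--modules.

\begin{defin}
A ring homomorphism $A\to\Gamma$ is \emph{$\sigma$--inverting} if $\Gamma\ot s$ is bijective for each $s\in\sigma$. The \emph{Cohn localisation} $A\to\sigma^{-1}A$ is the $\sigma$--inverting homomorphism through which every other one factors uniquely~\cite{Cohn,Schofield}. Throughout, $B=\sigma^{-1}A$.
\end{defin}

By a \emph{perfect complex} we mean a bounded complex of finitely generated projective modules. Their homotopy category is written $\Dp(A)$. Each $s\in\sigma$ is a perfect complex with two terms.

\begin{defin}
Let $\cR=\langle\sigma\rangle$ be the thick subcategory of $\Dp(A)$ generated by $\sigma$. Let $\bR$ be the Waldhausen category of complexes in $\cR$ and chain maps. Its cofibrations are the degreewise split monomorphisms, and its weak equivalences are the homotopy equivalences.
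\end{defin}

Homotopy equivalent perfect complexes become isomorphic after adding contractible ones. So $\bR$ can also be described, as in~\cite{NR}, by closing $\sigma$ and the acyclic perfect complexes under shifts, mapping cones and direct summands.

\begin{theorem}[{\cite[Theorem 0.5]{NR}}]\label{Kthm}
Assume that $\Tor^A_n(B,B)=0$ for all $n>0$, and let $\Phi$ be the homotopy fibre of $K(A)\to K(B)$. The natural map $K(\bR)\to\Phi$ is an isomorphism on $\pi_i$ for all $i\geq0$. The one remaining homotopy group, $\pi_{-1}\Phi$, is the cokernel of $K_0(A)\to K_0(B)$. In particular there is an exact sequence
\[
\cdots\to K_1(A)\to K_1(B)\to K_0(\bR)\to K_0(A)\to K_0(B).
\]
\end{theorem}

The substance of this theorem lies in a statement about triangulated categories. Write $\cQ=\Dp(A)/\cR$ for the Verdier quotient, and $\cT^c$ for its idempotent completion. Tensoring with $B$ makes the complexes in $\sigma$, and hence those in $\cR$, contractible. It therefore induces a triangulated functor
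\[
T\colon\cQ\ri\Dp(B).
\]
Idempotents split in $\Dp(B)$ by~\cite[Theorem 2.8]{BSch}, so $T$ extends to $\cT^c$.

\begin{theorem}[{\cite[Theorem 0.7]{NR}}]\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item The functor $T\colon\cT^c\to\Dp(B)$ is an equivalence.
\item The functor $T\colon\cQ\to\Dp(B)$ is fully faithful.
\item $\Tor^A_n(B,B)=0$ for all $n>0$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is formal, and so is the passage from (ii) to Theorem~\ref{Kthm}, given the standard theorems of Waldhausen $K$--theory. Both are done in Section~\ref{SK}. What matters is the equivalence of (ii) and (iii).

The earlier proofs known to us all pass through the unbounded derived category $D(A)$. Neeman and Ranicki compute the homology of the Bousfield localisation of $A$, using the standard $t$--structure and two spectral sequences; they attribute (i)$\Rightarrow$(iii) to Geigle and Lenzing~\cite{GL}. Krause~\cite[Theorem 15.5]{Krause} gives another proof, within his theory of smashing localisations. The shortest route we know can be assembled from Dwyer~\cite{Dwyer} or from Chen and Xi~\cite[Section 3]{CX}, and has four steps.
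\begin{enumerate}
\item[(a)] Construct the Bousfield localisation of $D(A)$ which kills $\sigma$.
\item[(b)] Show that a complex is local exactly when its homology consists of $B$--modules.
\item[(c)] Show, using (iii), that these complexes form a copy of $D(B)$.
\item[(d)] Return to perfect complexes by the Thomason--Neeman theorem on the compact objects of a quotient~\cite[Theorem 2.1]{Neeman}.
\end{enumerate}
The deep inputs are (a) and (d). We dispense with both, and $D(A)$ and $D(B)$ never appear. Of (b) there remains the short Lemma~\ref{module}, and the work of (c) is done by an explicit chain homotopy.

Here is the proof in outline. Choose a free resolution $F$ of the $A$--module $B$ which contains $A$, and put $C=F/A$. Call a map of perfect complexes a \emph{denominator} if its cone lies in $\cR$. Call $C$ \emph{negligible} if every map from a perfect complex to $C$ becomes null homotopic after composition with some denominator. We prove
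\[
\text{(ii)}\iff C\text{ is negligible}\iff B\ot C\text{ is acyclic}\iff\text{(iii)}.
\]
The two outer equivalences are long exact sequences (Section~\ref{SC}). In the middle one, the implication from left to right is immediate (Section~\ref{Seasy}). The key step is the converse, Lemma~\ref{key}. The top component of a chain map $X\to C$ defines an obstruction class in the homology of $C$. Once denominators are allowed, the coefficients of this homology form a $B$--module, so the class dies and the component can be removed.

Several ingredients are borrowed. Negligibility is the familiar test for an object to lie in the localising subcategory generated by $\cR$ (compare~\cite[Section 2]{Neeman}), and conditions of this kind occur in~\cite{Vogel}. Lemma~\ref{module} is the easy half of the identification of the endomorphisms of $A$ in $\cQ$ with the Cohn localisation. That identification is made in~\cite[Section 7]{NR}, and by Bondarko and Sosnilo~\cite{BSos}, who also work with fractions of bounded complexes. We do not need the hard half. Lemma~\ref{key} is modelled on the compression argument of obstruction theory, and takes the place of the hyperTor spectral sequence of~\cite[Section 8]{NR}. Our contribution is to run this argument directly on fractions, where it proves the whole theorem.

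Apart from elementary homological algebra, the proof of (ii)$\Leftrightarrow$(iii) uses only Reminder~\ref{fractions}. It is independent of Section~\ref{SK}.

\section{Notation, and a reminder of the calculus of fractions}\label{SN}

Modules are left modules unless we say otherwise. Differentials lower degree, and a module is regarded as a complex in degree $0$. We write $\Sigma$ for suspension, and $[X,Y]$ for the group of homotopy classes of chain maps; over $B$ we write $[X,Y]_B$.

Recall that a denominator is a chain map $t\colon X'\to X$ of perfect $A$--complexes whose mapping cone lies in $\cR$. For such a map, $B\ot t$ is a homotopy equivalence.

\begin{reminder}[Verdier {\cite[Chapitre II, \S2]{Verdier}}]\label{fractions}
Composites and shifts of denominators are denominators. For a fixed perfect complex $X$, the denominators $X'\to X$ and the commutative triangles between them in $\Dp(A)$ form an essentially small cofiltered category. So for any complex $Y$ of $A$--modules we have a filtered colimit
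\[
\{X,Y\}=\colim_{X'\to X}\,[X',Y].
\]
When $Y$ is perfect this group is $\cQ(X,Y)$. The pair consisting of $t\colon X'\to X$ and $g\colon X'\to Y$ represents the fraction $gt^{-1}$.
\end{reminder}

Filtered colimits are exact and commute with tensor products. An element vanishes in such a colimit only if it vanishes at some stage.

\section{Preliminaries from $K$--theory}\label{SK}

Let $\Gamma$ be a ring. Let $\cV\subset\cU$ be full triangulated subcategories of $\Dp(\Gamma)$, closed under isomorphism, with $\cV$ thick. The complexes in $\cU$ and the chain maps between them form a Waldhausen category. The cofibrations are the degreewise split monomorphisms, and the weak equivalences are the maps with cone in $\cV$. In the language of~\cite{TT} this is a complicial biWaldhausen category, closed under canonical homotopy pushouts and pullbacks, with derived category $\cU/\cV$.

We write $K(\cU,\cV)$ for its $K$--theory spectrum, and $K(\cU)$ if $\cV=0$. Thus $K(\cR)=K(\bR)$. For a subgroup $H\subset K_0(\Gamma)$, let $\cU_H\subset\Dp(\Gamma)$ consist of the complexes whose Euler characteristic lies in $H$. The following are special cases of the general theorems of the subject.

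\begin{theorem}[Waldhausen, Thomason, Gillet]\label{standard}
With this notation:
\begin{enumerate}
\item $K(\cV)\to K(\cU)\to K(\cU,\cV)$ is a homotopy fibre sequence \textup{(\cite[1.6.4]{Waldhausen}, \cite[1.8.2]{TT})}.
\item Suppose that extension of scalars along $\Gamma\to\Gamma'$ sends $\cU$ into $\cU'$ and $\cV$ into $\cV'$, and induces an equivalence $\cU/\cV\to\cU'/\cV'$. Then $K(\cU,\cV)\to K(\cU',\cV')$ is a homotopy equivalence \textup{(\cite[1.9.8]{TT})}.
\item There is a natural homotopy equivalence $K(\Gamma)\to K(\Dp(\Gamma))$ \textup{(\cite[6.2]{Gillet}, \cite[1.11.7]{TT})}.
\item The map $K_i(\cU_H)\to K_i(\Gamma)$ is bijective for $i>0$. For $i=0$ it is injective with image $H$ \textup{(\cite[1.10.1]{TT})}.
\end{enumerate}
\end{theorem}

From now on $H$ is the image of $K_0(A)\to K_0(B)$. The next lemma is an instance of Thomason's classification of dense subcategories~\cite[Theorem 2.1]{Thomason}; a direct proof is quick.

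\begin{lemma}\label{image}
If $T\colon\cQ\to\Dp(B)$ is fully faithful, its essential image is $\cU_H$.
\end{lemma}

\begin{proof}
The essential image is a triangulated subcategory, clearly contained in $\cU_H$. Let $N$ be a finitely generated projective $B$--module with $[N]\in H$. Then $N\oplus(B\ot P)\cong B\ot P'$ for some finitely generated projective $A$--modules $P,P'$, so $N$ lies in the essential image.

Now take $U\in\cU_H$. Adding contractible complexes $N\xrightarrow{1}N$, starting in the lowest degree, we can make every term of $U$ free except the top one. The class of the top term then lies in $H$ as well. So all the terms of $U$ lie in the essential image, and hence so does $U$.
\end{proof}

\begin{prop}\label{formal}
Conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{main} are equivalent, and they imply the conclusion of Theorem~\ref{Kthm}.
\end{prop}

\begin{proof}
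Since $\cQ$ is a full subcategory of $\cT^c$, (i) implies (ii). Assume (ii). For any $U\in\Dp(B)$ the complex $U\oplus\Sigma U$ has Euler characteristic $0$, so it lies in the essential image of $\cQ$ by Lemma~\ref{image}. A fully faithful functor which reaches every object up to direct summands is an equivalence on idempotent completions. This gives (i).

By Theorem~\ref{standard}(iii), the map $K(A)\to K(B)$ is the composite
\[
K(\Dp(A))\xrightarrow{\ \alpha\ }K(\Dp(A),\cR)\xrightarrow{\ \beta\ }K(\cU_H)\xrightarrow{\ \gamma\ }K(\Dp(B)).
\]
The fibre of $\alpha$ is $K(\bR)$, by Theorem~\ref{standard}(i). The map $\beta$ is an equivalence, by Lemma~\ref{image} and Theorem~\ref{standard}(ii). By Theorem~\ref{standard}(iv) the only homotopy group of the fibre of $\gamma$ is $K_0(B)/H$, in degree $-1$. The fibre sequence $K(\bR)\to\Phi\to\operatorname{fibre}(\gamma)$ of the composite now gives the result, as $K(\bR)$ is connective.
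\end{proof}

\section{The complex $C$}\label{SC}

It remains to prove that (ii) and (iii) of Theorem~\ref{main} are equivalent. In this section we turn each of them into a statement about a single complex.

\begin{construction}
Choose a resolution $F\to B$ of the $A$--module $B$ by free modules with given bases, such that one basis element of $F_0$ maps to $1\in B$. This element spans a subcomplex $A\subset F$. Put $C=F/A$, and write $\partial$ for its differential. Then $C$ is a complex of based free modules, zero in negative degrees, and the sequence
\begin{equation}\label{ses}
0\ri A\ri F\ri C\ri0
\end{equation}
is split exact in each degree.
\end{construction}

\begin{defin}
The complex $C$ is \emph{negligible} if, for every perfect complex $X$ and every chain map $f\colon X\to C$, there is a denominator $t\colon X'\to X$ with $ft\simeq0$.
\end{defin}

By Reminder~\ref{fractions}, this says that $\{X,\Sigma^nC\}=0$ for every perfect $X$ and every integer $n$.

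\begin{prop}\label{ff}
The functor $T\colon\cQ\to\Dp(B)$ is fully faithful if and only if $C$ is negligible.
\end{prop}

\begin{proof}
Let $X$ be perfect. For each denominator $X'\to X$, the sequence \eqref{ses} gives a long exact sequence of groups $[X',-]$. Passing to the colimit, we get an exact sequence
\[
\cdots\to\cQ(X,\Sigma^nA)\to\{X,\Sigma^nF\}\to\{X,\Sigma^nC\}\to\cQ(X,\Sigma^{n+1}A)\to\cdots.
\]
Since $X'$ is perfect and $F\to B$ is a quasi-isomorphism,
\[
[X',\Sigma^nF]=[X',\Sigma^nB]=[B\ot X',\Sigma^nB]_B.
\]
Denominators induce isomorphisms on the last group, so $\{X,\Sigma^nF\}=[TX,\Sigma^nB]_B$. Under this identification the first map displayed in the exact sequence sends $gt^{-1}$ to $(B\ot g)(B\ot t)^{-1}$; that is, it is the map induced by $T$.

Hence $C$ is negligible if and only if
\[
T\colon\cQ(X,\Sigma^nY)\ri[TX,\Sigma^nTY]_B
\]
is bijective for $Y=A$ and all $X$ and $n$. By the five lemma, the objects $Y$ with this property form a thick subcategory of $\Dp(A)$. If it contains $A$, it contains every perfect complex.
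\end{proof}

\begin{lemma}\label{tor}
The complex $B\ot C$ is acyclic if and only if $\Tor_n^A(B,B)=0$ for all $n>0$.
\end{lemma}

\begin{proof}
We first recall why the map $B\to B\ot B$, $b\mapsto b\otimes1$, is bijective. The formulas
\[
b\mapsto\begin{pmatrix}b&0\\0&b\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}b&b\otimes1-1\otimes b\\0&b\end{pmatrix}
\]
define ring homomorphisms from $B$ to $\left(\begin{smallmatrix}B&B\ot B\\0&B\end{smallmatrix}\right)$. They agree on $A$, so they are equal by the universal property of $B$. Thus $b\otimes b'=bb'\otimes1$ for all $b,b'\in B$, and multiplication is inverse to our map.

Now tensor \eqref{ses} with $B$. We have just seen that $H_0(B\ot A)\to H_0(B\ot F)$ is bijective. The homology sequence therefore gives $H_0(B\ot C)=0$, and $H_n(B\ot C)=\Tor^A_n(B,B)$ for $n>0$.
\end{proof}

\section{The case where $C$ is negligible}\label{Seasy}

\begin{prop}\label{easy}
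If $C$ is negligible, then $B\ot C$ is acyclic.
\end{prop}

\begin{proof}
The boundary of a basis element of $C$ involves finitely many basis elements, and $C$ vanishes in negative degrees. So any cycle $z$ of $B\ot C$ is a cycle of $B\ot X$, for some subcomplex $X\subset C$ spanned by finitely many basis elements. Let $f\colon X\to C$ be the inclusion, and choose a denominator $t$ with $ft\simeq0$. As $B\ot t$ is a homotopy equivalence, $B\ot f\simeq0$. Hence $z$ is a boundary in $B\ot C$.
\end{proof}

\section{The case where $B\ot C$ is acyclic}\label{Shard}

Right multiplication by $a\in A$ is an endomorphism of the left module $A$. Composition with these endomorphisms makes $[X,\Sigma^pA]$ and $\cQ(X,\Sigma^pA)$ into right $A$--modules.

\begin{lemma}\label{module}
For every perfect $X$ and every integer $p$, the right $A$--module structure on $\cQ(X,\Sigma^pA)$ extends to a right $B$--module structure.
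\end{lemma}

\begin{proof}
Put $\Lambda=\cQ(A,A)^{\mathrm{op}}$. Composition makes $\cQ(X,\Sigma^pA)$ a right $\Lambda$--module, and $A$ acts through the ring homomorphism $A\to\Lambda$. It suffices to show that this homomorphism is $\sigma$--inverting, since it then factors through $B$.

For a finitely generated projective $A$--module $P$, composition gives a natural map
\[
\Lambda\ot P=\cQ(A,A)\ot\Hom_A(A,P)\ri\cQ(A,P).
\]
It is bijective for $P=A$, and so by additivity for every $P$. This identifies $\Lambda\ot s$ with $\cQ(A,s)$, for $s\in\sigma$. The latter is bijective, because $s$ is an isomorphism in $\cQ$.
\end{proof}

\begin{lemma}\label{key}
Assume that $B\ot C$ is acyclic. Let $X$ be perfect, and let $f\colon X\to C$ be a chain map which is zero in degrees $>p$. Then there is a denominator $t\colon X'\to X$ such that $ft$ is homotopic to a chain map which is zero in degrees $>p-1$.
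\end{lemma}

\begin{proof}
Write $d$ for the differential of any perfect complex. For a module $L$, the group $[X,\Sigma^pL]$ consists of the maps $u\colon X_p\to L$ with $ud=0$, modulo those of the form $vd$ with $v\colon X_{p-1}\to L$. If $L$ is free, the natural map $[X,\Sigma^pA]\ot L\to[X,\Sigma^pL]$ is bijective, since the terms of $X$ are finitely generated. So the complex
\[
E(X)\colon\quad\cdots\ri[X,\Sigma^pC_{p+1}]\xrightarrow{\ \partial\ }[X,\Sigma^pC_p]\xrightarrow{\ \partial\ }[X,\Sigma^pC_{p-1}]\ri\cdots
\]
is isomorphic to $[X,\Sigma^pA]\ot C$, naturally in $X$.

Put $M=\cQ(X,\Sigma^pA)$, a right $B$--module by Lemma~\ref{module}. The colimit over denominators is
\[
\colim_{X'\to X}E(X')=M\ot C=M\otimes_B(B\ot C).
\]
Now $B\ot C$ is an acyclic complex of free $B$--modules which vanishes in negative degrees, so it is contractible. The colimit is therefore acyclic. In other words, every cycle of $E(X)$ becomes a boundary in some $E(X')$.

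Since $f$ is a chain map, $f_pd=\partial f_{p+1}=0$ and $\partial f_p=f_{p-1}d$. The first equation says that $f_p$ defines an element of $[X,\Sigma^pC_p]$. The second says that this element is a cycle of $E(X)$. Choose a denominator $t\colon X'\to X$ which makes it a boundary. This means that
\[
(ft)_p=\partial u+vd,\qquad ud=0,
\]
for some maps $u\colon X'_p\to C_{p+1}$ and $v\colon X'_{p-1}\to C_p$.

Let $h$ be the chain homotopy with $h_p=u$, $h_{p-1}=v$, and no other components. The chain map $ft-\partial h-hd$ is homotopic to $ft$. In degree $p$ it is $(ft)_p-\partial u-vd=0$. In degree $p+1$ it is $-ud=0$, and in higher degrees it is plainly zero.
\end{proof}

\begin{prop}\label{hard}
If $B\ot C$ is acyclic, then $C$ is negligible.
\end{prop}

\begin{proof}
Let $f\colon X\to C$ be a chain map with $X$ perfect. It is zero in degrees $>p$, for some $p\geq0$. Apply Lemma~\ref{key} $p+1$ times and compose the denominators. We obtain a denominator $t$ such that $ft$ is homotopic to a map which is zero in degrees $\geq0$. That map is zero, since $C$ vanishes in negative degrees.
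\end{proof}

\begin{proof}[Proof of Theorems~\ref{Kthm} and~\ref{main}]
By Proposition~\ref{ff}, condition (ii) of Theorem~\ref{main} holds if and only if $C$ is negligible. By Propositions~\ref{easy} and~\ref{hard}, this happens if and only if $B\ot C$ is acyclic. By Lemma~\ref{tor}, that is condition (iii). Proposition~\ref{formal} supplies the equivalence with (i), and Theorem~\ref{Kthm}.
\end{proof}

\begin{remark}
That $\cR$ is generated by complexes with two terms was used only in Lemma~\ref{module}. Elsewhere we needed just that $A\to B$ is an epimorphism of rings, and that tensoring with $B$ kills $\cR$.
\end{remark}

\end{document}
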